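\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ll}{\mathbb L}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ser}{{\rm ser}}
\newcommand{\rou}{{\rm rou}}
\newcommand{\noi}{\noindent}
\renewcommand{\proof}{\noindent{\bf Proof.\ }}

\begin{document}

\title[Hydrodynamic limit for networks with general service]
{Hydrodynamic limit for closed queueing networks on a lattice with general service times}
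\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{60K35, 60K25, 82C22, 35K55}
\keywords{Generalized Jackson network, non-Markovian zero-range process,
hydrodynamic limit, nonlinear heat equation, Daley--Miyazawa representation}

\begin{abstract}
A fixed population of jobs circulates among single-server queues placed on the
$d$-dimensional discrete torus, moving after each service according to a symmetric
random walk. For exponential service this is the symmetric zero-range process, whose
diffusive scaling limit is classical. For other service laws the queue lengths are not
Markovian and the invariant measures are unknown. We prove the hydrodynamic limit in
every dimension and for every service law with a finite second moment, including
lattice and deterministic laws. The limit is the unique weak solution of a nonlinear
heat equation, whose nonlinearity is the infinite-volume throughput as a function of
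the density. At high density the equation becomes explicit and depends on the service
law only through two moments.

The proof builds on the approach of Atar and Wolansky to load balancing, which combines
the Daley--Miyazawa representation with uniqueness of weak solutions by duality.
The main additional step shows, without identifying any invariant measure, that the
throughput of the infinite network is a monotone function of its density alone.
\end{abstract}

\maketitle

\section{Introduction}

Place a single-server queue at each site of the discrete torus of side $n$ in
dimension $d$, and let a fixed population of jobs circulate among the queues.
Service times are IID with a law $F$ of mean one. A job whose service at site $i$ is
completed joins the queue at $i+j$ with probability $p(j)$, where $p$ is symmetric
and finitely supported. This is a closed generalized Jackson network. The number of
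jobs is of order $n^d$, so that a typical queue is short. We ask how a nonuniform
distribution of jobs spreads out over times of order $n^2$.

Let $X^n_i(t)$ be the queue length at site $i$, and let
$u^n(x,t)=X^n_{\lfloor nx\rfloor}(n^2t)$. If $F$ is exponential, then $X^n$ is the
symmetric zero-range process with constant rate, and $u^n$ converges weakly to the
solution of
\[
u_t=\calA\Big(\frac{u}{1+u}\Big),\qquad
\calA=\frac12\sum_jp(j)(j\cdot\nabla)^2;
\]
see \cite{FPV} and \cite[Ch.\ 5]{KL}. The proofs use the reversible product measures
of the process, and $u/(1+u)$ is the probability that a server is busy under these
measures. For nonexponential $F$, the residual service times are part of the state,
reversibility is lost, and no formula for the invariant measures is available. As far
as we know, the existence of a diffusive limit has remained open for every
nonexponential $F$, even when $d=1$.

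Our main result (Theorem \ref{th-hydro}) settles this question for all $d$ and all
$F$ of finite variance $\sigma^2$. It states that $u^n$ converges to the unique weak
solution of
\begin{equation}\label{pde}
u_t=\calA\Phi(u),\qquad u(\cdot,0)=u_0.
\end{equation}
Here $\Phi(\rho)$ is the limit, as $n\to\infty$, of the long-run throughput per server
of the network with $\rho n^d$ jobs. The existence of this limit is part of the result
(Theorem \ref{th-phi}). The function $\Phi$ is nondecreasing and $1$-Lipschitz, and
with $a=(1+\sigma^2)/2$ it satisfies
\begin{equation}\label{phi-prop}
\frac{\rho}{\rho+1+a}\le\Phi(\rho)\le\rho,\qquad \Phi(\rho)<1,\qquad
\lim_{\rho\to\infty}\rho\,(1-\Phi(\rho))=a.
\end{equation}
The law $F$ need not have a density. The initial state may be deterministic, and no
entropy bound or local equilibrium is assumed.

Two further results are obtained. Theorem \ref{th-lattice} shows that a lattice
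version of \eqref{pde} approximates the network on every diverging time scale, however
the jobs are placed initially. Proposition \ref{prop-inv} is an invariance principle:
at high density, \eqref{pde} rescales to $r_t=-a\calA(1/r)$, in which $F$ enters only
through its variance.

\subsection{Motivation and related work}

\

{\it Motivation: Diffusive limits without invariant measures.}
The entropy method \cite{GPV} and the relative entropy method \cite{Yau} compare the
law of a particle system with explicitly known reference measures. Recent extensions of
the zero-range limit, such as \cite{BM,AGNR}, keep exponential clocks. In queueing
applications exponential service is the exception, and it is natural to ask whether
the macroscopic description survives without it. The case of deterministic service is
of separate interest. It is the repeated balls-into-bins process of \cite{BCNPP}, run
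on a lattice: in each round, every nonempty site sends one ball to a random neighbor.

{\it The approach of Atar and Wolansky.}
The paper \cite{AW} proves a hydrodynamic limit for a mean-field load balancing model,
assuming only two moments of the service time and never describing the joint law of
the residual times. The representation of Daley and Miyazawa \cite{DM} is used to
correct each queue length by a residual time, which produces a semimartingale with
explicit characteristics. The limit is then identified by a uniqueness theorem, proved
by duality, for weak solutions having no regularity. We adopt both parts of this idea.
In \cite{AW} the queues are long, so the correction is negligible, and the equation
closes because the interaction acts through the empirical distribution. Here the
correction is as large as the queue length and the interaction is local. Closing the
equation is the main difficulty.

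{\it General service under other scalings.}
Heavy traffic limits for closed networks with a fixed number of stations appear in
\cite{CM}. Mean-field limits, which involve no geometry, are studied in
\cite{RS,AR,CP}. Long series of queues are treated in \cite{GW,Sep}. There the routing
is totally asymmetric, the scaling is hyperbolic, and a last-passage formula is
available. Hyperbolic limits without explicit invariant measures are also known for
one-dimensional attractive Markovian systems \cite{BGRS}. These results give no
information at the diffusive scale. Zero-range and exclusion dynamics with memory have
also been studied in the physics literature \cite{HMS,CB}.

{\it Other tools.}
Pathwise monotonicity of Jackson-type networks is due to \cite{AvW,SY,BF};
Lemma \ref{lem-comp} is an infinite-volume version. Rearranging one ergodic
configuration into another by legal moves, as in Lemma \ref{lem-erg}, is an idea of
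Rolla, Sidoravicius and Zindy \cite{RSZ} from the study of activated random walks.
The use of an $H^{-1}$ norm in hydrodynamic limits goes back to \cite{CY}; see also
\cite{FS,GQ}. The derivation of Lemma \ref{lem-second} is in the spirit of the basic
adjoint relationship \cite{BDM}. On the PDE side we use Oleinik's test function (see
\cite[Ch.\ 5]{Vaz}) and Minty's monotonicity argument \cite{Min}.

\subsection{Notation}
Let $\T_n=(\Z/n\Z)^d$ and $\T=(\R/\Z)^d$. We write $\lan f,g\ran$ for $\sum_if_ig_i$
on $\T_n$ and for $\int fg\,dx$ on $\T$. The indicator of the site $i$ is $\delta_i$,
and $*$ is convolution. On $\T_n$ or $\Z^d$, let
\[
(Lf)_i=\sum_jp(j)(f_{i+j}-f_i).
\]
For $f:\T_n\to\R$ with zero sum, let $\|f\|_{-1}^2=\lan f,(-L)^{-1}f\ran$. For $f$ on
$\T$, $f_\eps$ is its convolution with a smooth, even probability density supported in
the $\eps$-ball. For $\phi\in C^\infty(\T)$, $\phi^n_i$ is the average of $\phi$ over
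$\{x:\lfloor nx\rfloor=i\}$. Note that $n^2(L\phi^n)_i-\calA\phi(i/n)\to0$ uniformly in
$i$. For random fields on $\Z^d$, the terms {\it stationary} and {\it ergodic} refer to
spatial shifts. The letter $c$ stands for a finite constant that may vary between
occurrences. The superscript $n$ is dropped when $n$ is fixed.

\subsection{Paper organization}
The model and the results are presented in \S\ref{sec2}, which ends with an outline of
the proof. The tools are developed in \S\ref{sec3}: PDE uniqueness, the martingales,
estimates on residual times, and the comparison theory of the infinite network.
The proof is given in \S\ref{sec4}.

\section{Closed networks at the diffusive scale}\label{sec2}

\subsection{The network model}

\subsubsection{Routing and service times}
Fix $d\ge1$ and a symmetric probability $p$ on $\Z^d$ with $p(0)=0$, whose support is
finite and generates $\Z^d$. We take $n$ larger than twice the range of $p$ and regard
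$p$ also as a probability on $\T_n$. Let $F$ be a law on $(0,\infty)$ with mean $1$ and
variance $\sigma^2\in[0,\infty)$, and let $Z$ denote a random variable with this law.
Thus $\E Z^2=2a$.

The primitives are mutually independent random variables $Z_i(k)$, $k\ge1$, with law
$F$, and $\theta_i(k)$, $k\ge0$, with law $p$. The $k$-th service begun at site $i$
after time $0$ lasts $Z_i(k)$, and the job then moves to $i+\theta_i(k)$. The job in
service at time $0$, if there is one, moves to $i+\theta_i(0)$. Let
\[
S_i(t)=\max\{k\ge0:Z_i(1)+\dots+Z_i(k)\le t\}.
\]

\subsubsection{Queue lengths and basic relations}
A server processes one job at a time, without preemption, and works whenever its queue
is nonempty. If several events occur at one instant, all departures take place first
and new services begin afterwards. All processes are right-continuous.

Let $X_i(t)$ be the number of jobs at $i$, including the one in service, and let
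$B_i(t)=1_{\{X_i(t)>0\}}$ and $T_i(t)=\int_0^tB_i(s)ds$. Let $V_i(t)$ be the residual
service time, with $V_i(t)=0$ if the server is idle. Let $K_i(t)$ and $D_i(t)$ count
the services begun and completed at $i$ during $(0,t]$. Then
\begin{equation}\label{basic}
V_i(t)=V_i(0)+\sum_{k=1}^{K_i(t)}Z_i(k)-T_i(t),\qquad
B_i(t)=B_i(0)+K_i(t)-D_i(t).
\end{equation}

\subsubsection{The initial condition and scaling}
The initial state $(X^n(0),V^n(0))$ is deterministic, with $V^n_i(0)>0$ if and only if
$X^n_i(0)>0$. Random initial states independent of the primitives can be treated by
conditioning. As above, $u^n(x,t)=X^n_{\lfloor nx\rfloor}(n^2t)$ for $x\in\T$.

\subsection{Main results}

We begin with the nonlinearity.

\begin{theorem}\label{th-phi}
There is a nondecreasing, $1$-Lipschitz function $\Phi$ on $\R_+$, depending only on
$(d,p,F)$, such that whenever $n^{-d}\sum_iX^n_i(0)\to\rho\in\R_+$,
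\[
\lim_{n\to\infty}\limsup_{t\to\infty}
\Big|\frac1{n^dt}\sum_i\E D^n_i(t)-\Phi(\rho)\Big|=0.
\]
This function satisfies \eqref{phi-prop}.
\end{theorem}

\begin{definition}
Let $u\in\Ll^\infty_{\rm loc}(\R_+;\Ll^1(\T))$ and let $f$ be bounded and measurable.
The equation $u_t=\calA f$, $u(\cdot,0)=u_0$ holds weakly if, for all $t\ge0$ and
$\phi\in C^\infty(\T)$,
\[
\lan u(\cdot,t),\phi\ran=\lan u_0,\phi\ran+\int_0^t\lan f(\cdot,s),\calA\phi\ran ds.
\]
A weak solution of \eqref{pde} is a function $u\ge0$ for which this holds with
$f=\Phi(u)$.
\end{definition}

\begin{theorem}\label{th-pde}
For every nonnegative $u_0\in\Ll^1(\T)$, equation \eqref{pde} has a unique weak
solution. If $u_0$ takes values in an interval $[c_1,c_2]$, so does the solution.
\end{theorem}

The hydrodynamic limit is as follows.

\begin{theorem}\label{th-hydro}
Assume that $u^n(\cdot,0)\to u_0$ weakly in $\Ll^1(\T)$ and that
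$\sum_iV^n_i(0)^2=o(n^{d+2})$. Let $u$ be the weak solution of \eqref{pde}. Then, for
all $\phi\in C^\infty(\T)$ and $t_0<\infty$,
\[
\sup_{t\le t_0}|\lan u^n(\cdot,t)-u(\cdot,t),\phi\ran|\to0\quad\text{in probability.}
\]
\end{theorem}

The first hypothesis means that the functions $u^n(\cdot,0)$ are uniformly integrable
and converge against smooth test functions. The theorem is deduced from a comparison
with the lattice equation
\begin{equation}\label{ode}
\frac{d}{dt}U^n(t)=L\Phi(U^n(t)),\qquad U^n(t)\in\R_+^{\T_n},
\end{equation}
where $\Phi$ acts coordinatewise. This comparison does not need uniform integrability,
and it also identifies the local utilization.

\begin{theorem}\label{th-lattice}
Let $t_n\to\infty$. Assume that $\sum_iX^n_i(0)=O(n^d)$ and
$\sum_iV^n_i(0)^2=o(n^dt_n)$. Let $U^n$ solve \eqref{ode} with $U^n(0)=X^n(0)$. Then
\begin{align}
\E\|X^n(t_n)-U^n(t_n)\|_{-1}^2&=o(n^dt_n),\label{lat1}\\
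\sum_i\E\Big|T^n_i(t_n)-\int_0^{t_n}\Phi(U^n_i(s))ds\Big|&=o(n^dt_n).\label{lat2}
\end{align}
\end{theorem}

The last result concerns high density.

\begin{proposition}\label{prop-inv}
Let $u_0$ take values in $[c_1,c_2]\subset(0,\infty)$, and let $u^{(\lambda)}$ solve
\eqref{pde} with initial condition $\lambda u_0$. As $\lambda\to\infty$, the functions
$r^\lambda(x,t)=\lambda^{-1}u^{(\lambda)}(x,\lambda^2t)$ converge in
$\Ll^2(\T\times[0,t_0])$, for every $t_0$, to the unique $[c_1,c_2]$-valued weak
solution of $r_t=-a\calA(1/r)$, $r(\cdot,0)=u_0$.
\end{proposition}

\subsection{Discussion}

For exponential service, the stationary law of the finite network is uniform over the
placements of the jobs. Theorem \ref{th-phi} then gives $\Phi(\rho)=\rho/(1+\rho)$, and
the classical equation is recovered. By \eqref{phi-prop}, service laws with different
variances have different hydrodynamic equations.

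Uniform integrability cannot be dropped from Theorem \ref{th-hydro} when $d\ge3$.
Any continuous profile can then be approximated, in the sense of measures, by
configurations occupying $o(n^{d-2})$ sites. By time $n^2t$ these sites complete
$o(n^d)$ services in expectation. Hence only $o(n^d)$ jobs move at all, and the profile
stays frozen. Theorem \ref{th-lattice} applies to such data as well.

We do not prove that $\Phi$ is strictly increasing or differentiable, and we do not
classify the invariant measures of the infinite network. The argument uses only the
monotonicity, Lipschitz continuity and behavior at infinity of $\Phi$. This is why
uniqueness is needed in a class of solutions with no regularity.

\subsection{Outline of the proof}

Put $R=V+1-B$ and $W=X-LR$. The Daley--Miyazawa representation gives the exact equation
$dW=LB\,dt+dM$, with $M$ a martingale. The problem is to replace $B$ by $\Phi$ of the
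density. For $U$ solving \eqref{ode}, the mean rate of change of $\|W-U\|_{-1}^2$ per
site is, up to a negligible error, $-2$ times the space-time average of
\begin{equation}\label{J0}
(W_i-U_i)(B_i-\Phi(U_i))-aB_i.
\end{equation}
It suffices to show that this average is asymptotically nonnegative.

Seen from a random point in space and time, the network converges along subsequences to
a network on $\Z^d$ that is stationary in both space and time. Its law is unknown, but
only two facts about it are needed. Let $\varrho$ be its random density. The first fact
is that its servers are busy a fraction $\Phi(\varrho)$ of the time. The second is that
the local covariance of $W$ and $B$ cancels the term $aB_i$ exactly. Together they bound
the limiting average of \eqref{J0} from below by
$\E[(\varrho-U_0)(\Phi(\varrho)-\Phi(U_0))]\ge0$.

The second fact comes from the martingales. The first comes from the observation that
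deliberate idling can only slow a network down. By idling suitably, one can rearrange
any ergodic configuration into any other of the same density, up to a small density of
errors. A two-color coupling shows that these errors cost little throughput, uniformly
in time. Hence all ergodic configurations of a given density have the same throughput.

\section{Preliminaries}\label{sec3}

\subsection{PDE uniqueness}

Uniqueness, as well as Proposition \ref{prop-inv}, will follow from this inequality.

\begin{lemma}\label{lem-dual}
If $u^1_t=\calA f^1$ and $u^2_t=\calA f^2$ hold weakly with the same initial condition,
then $\int_0^{t_0}\lan u^1-u^2,f^1-f^2\ran dt\le0$ for every $t_0$.
\end{lemma}

\proof
Let $u=u^1-u^2$, $f=f^1-f^2$ and $\psi(\cdot,t)=\int_0^tf_\eps(\cdot,s)ds$. Testing
against translates of the mollifier gives $u_\eps=\calA\psi$. Since $\calA$ is
symmetric and nonpositive,
\[
\int_0^{t_0}\lan(u_\eps)_\eps,f\ran dt=\int_0^{t_0}\lan\calA\psi,\psi_t\ran dt
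=\tfrac12\lan\calA\psi(\cdot,t_0),\psi(\cdot,t_0)\ran\le0.
\]
As $\eps\to0$, $(u_\eps)_\eps\to u$ in $\Ll^1(\T\times[0,t_0])$, and $f$ is bounded.
\qed

\subsection{Martingale toolbox}

Fix $n$, and let $R_i=V_i+1-B_i\ge0$. Subtracting the two relations in \eqref{basic}
gives a form of the Daley--Miyazawa representation,
\begin{equation}\label{DM}
D_i(t)=T_i(t)+R_i(t)-R_i(0)+M^\ser_i(t),\qquad
M^\ser_i(t)=\sum_{k=1}^{K_i(t)}(1-Z_i(k)).
\end{equation}
It differs from the form used in \cite{AW} in that the next service time of an idle
server is not revealed in advance.

A departure from $l$ with displacement $\theta$ changes $X$ by
$L\delta_l+(\delta_{l+\theta}-p(\cdot-l))$. Let $M^\rou(t)$ be the sum of the terms in
parentheses over all departures in $(0,t]$. Then $X(t)=X(0)+LD(t)+M^\rou(t)$, and so
$W=X-LR$ satisfies
\begin{equation}\label{W}
W(t)=W(0)+\int_0^tLB(s)ds+M(t),\qquad M=M^\rou+LM^\ser.
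\end{equation}
Define
\begin{align*}
C_{ij}(t)&=\sum_l\Big\{D_l(t)\,p(i-l)\big(1_{\{i=j\}}-p(j-l)\big)
+\sigma^2K_l(t)(L\delta_l)_i(L\delta_l)_j\Big\},\\
N_{ij}(t)&=W_i(t)W_j(t)-W_i(0)W_j(0)
-\int_0^t\{W_i(LB)_j+W_j(LB)_i\}ds-C_{ij}(t).
\end{align*}
Let $\Xi_l(t)=\sum_{k=1}^{S_l(t)+1}(1+Z_l(k))$. This variable is square integrable.
Indeed, it is at most $S_l(t)+1+t+Z_l(S_l(t)+1)$, and Wald's identity gives
$\E Z_l(S_l(t)+1)^2\le2a\E[S_l(t)+1]$. Since $K_l(t)$ and $D_l(t)$ are at most
$S_l(t)+1$, the processes $K_l$, $D_l$ and $|M^\ser_l|$ are bounded on $[0,t]$ by
$\Xi_l(t)$. Let $\Xi$ be the sum of $\Xi_l(t)$ over the sites $l$ within one $p$-step
of $i$ or $j$. Then, with $c$ depending on $t$ but not on $n$,
\begin{equation}\label{dom}
\sup_{s\le t}|W_i(s)-W_i(0)|\le c\,\Xi,\qquad
|N_{ij}(t)|\le c\,\Xi\,\big(\Xi+|W_i(0)|+|W_j(0)|\big).
\end{equation}

Say that a service time is {\it consulted} when the service begins, and that a
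displacement is consulted when the job departs.

\begin{lemma}\label{lem-mart}
The network is adapted to a filtration $\{\calF_t\}$ with the following properties.

\noi i. The primitives not consulted by time $t$, relabeled in their order at each
site, are independent of $\calF_t$ and of each other, with laws $F$ and $p$.

\noi ii. The processes $M^\ser_i$, $M_i$, $M_iM_j-C_{ij}$, $N_{ij}$ and
$\sum_{k\le K_i(\cdot)}(Z_i(k)^2-2a)$ are martingales.
\end{lemma}

\proof
We may assume that there is at least one job. List the primitives in the order in which
they are consulted, resolving remaining ties by a fixed order of the sites. Let
$\calG_m$ be generated by the first $m$ of them. The label of the $m$-th primitive, and
the time $\gamma_m$ at which it is consulted, are $\calG_{m-1}$-measurable. By
induction, the assertion in (i) holds for each $\calG_m$. The number
$\nu(t)\le2\sum_l\Xi_l(t)$ of consultations by time $t$ is a stopping time, because
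$\{\nu(t)\ge m\}=\{\gamma_m\le t\}\in\calG_{m-1}$. Thus (i) holds with
$\calF_t=\calG_{\nu(t)}$.

Each process in (ii) has the form $\sum_{m\le\nu(t)}\zeta_m$ with martingale
differences $\zeta_m$. This is immediate for the first two and for the last. Let
$\Delta^m$ be the contribution of the $m$-th consultation to $M$. Its conditional
covariance matrix is the corresponding increment of $C$. By \eqref{W}, $N_{ij}$ is
constant between consultations, and its increments are
\[
\zeta_m=W^m_i\Delta^m_j+W^m_j\Delta^m_i+\Delta^m_i\Delta^m_j
-\E[\Delta^m_i\Delta^m_j|\calG_{m-1}],
\]
where $W^m=W(0)+\int_0^{\gamma_m}LB\,ds+\sum_{m'<m}\Delta^{m'}$ is
$\calG_{m-1}$-measurable. For $M_iM_j-C_{ij}$, replace $W^m$ by
$\sum_{m'<m}\Delta^{m'}$. In all cases, conditioning on $\calG_{m-1}$ gives
\[
\E\sum_{m\le\nu(t)}|\zeta_m|\le
c\,\E\Big[\nu(t)\Big(1+t+\max_l|W_l(0)|+\sum_l\Xi_l(t)\Big)\Big]<\infty.
\]
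The martingale property follows.
\qed

\subsection{Uniform estimates on residual times}

Write $\eps_i(t)$ for any quantity bounded in absolute value by $cV_i(0)^2+o(t)$ as
$t\to\infty$, where $c$ and the $o(t)$ term depend only on $F$.

\begin{lemma}\label{lem-res}
For $b>0$ and $0<\delta<1$,
\begin{gather}
\E\sup_{s\le t}V_i(s)^2=\eps_i(t),\qquad
\E[D_i(t)-T_i(t)]=\eps_i(t),\qquad \E[K_i(t)-T_i(t)]=\eps_i(t),\label{res1}\\
\E\int_0^tV_i1_{\{V_i>b\}}ds\le\frac t2\E[Z^2;Z>b]+\eps_i(t),\qquad
\E\int_0^t1_{\{0<V_i<\delta\}}ds\le\delta t+\eps_i(t),\label{res2}\\
\E\int_0^t(V_i-aB_i)ds=\eps_i(t).\label{res3}
\end{gather}
\end{lemma}

\proof
Let $Y_b=\sum_{k\le S_i(t)+1}Z_i(k)^21_{\{Z_i(k)>b\}}$. By Wald's identity and the
elementary renewal theorem, $\E Y_b=(t+o(t))\E[Z^2;Z>b]$. Since
$\sup_{s\le t}V_i(s)^2\le V_i(0)^2+b^2+Y_b$ for every $b$, the first part of
\eqref{res1} holds. The other parts follow from \eqref{DM} and $|K_i-D_i|\le1$.

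During each service, $V_i$ decreases to $0$ at unit speed. Hence the two integrals in
\eqref{res2} are at most $\frac12(V_i(0)^2+Y_b)$ and $\delta(S_i(t)+2)$, respectively.
For the same reason,
\[
2\int_0^tV_ids=V_i(0)^2-V_i(t)^2+\sum_{k\le K_i(t)}Z_i(k)^2.
\]
The last sum has mean $2a\E K_i(t)$ by Lemma \ref{lem-mart}, and \eqref{res3} follows
from \eqref{res1}.
\qed

\subsection{Schedules on the infinite lattice}

In this subsection and the next, the sites are those of $\Z^d$. The array
$(Z_i(k),\theta_i(k))_{i\in\Z^d,k\ge1}$ is called the {\it stacks}. It is always
assumed that $Z_i(k)>0$, $p(\theta_i(k))>0$ and $\sum_kZ_i(k)=\infty$. The stacks are
{\it standard} if all entries are independent, with laws $F$ and $p$.

The {\it data} are a pair $(e,v)$. Here $v_i\in[0,\infty]$ is the time at which server
$i$ becomes available. Each site has a finite list of release times in $\R_+$ at which
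jobs are placed there, and $e_i(t)$ counts those in $[0,t]$. If $\eta_i$ jobs are
released at each site $i$, all at time $0$, the data are denoted by $(\eta,v)$.

For an array $\tau=(\tau_i(k))_{i\in\Z^d,k\ge1}$ of start times in $[0,\infty]$, let
\begin{align*}
A_i(t)&=e_i(t)+\#\{(j,k):\tau_j(k)+Z_j(k)\le t,\ j+\theta_j(k)=i\},\\
(\Gamma\tau)_i(k)&=\big(\tau_i(k-1)+Z_i(k-1)\big)\vee\inf\{t\ge0:A_i(t)\ge k\},
\end{align*}
where $\tau_i(0)+Z_i(0)$ stands for $v_i$. Call $\tau$ a {\it schedule} if
$\tau\ge\Gamma\tau$, and {\it non-idling} if $\tau=\Gamma\tau$. A schedule satisfies
\begin{equation}\label{locfin}
\tau_i(k)\ge Z_i(1)+\dots+Z_i(k-1),
\end{equation}
so $A_i$ is finite and right-continuous. Thus, in a schedule, the $k$-th service at a
site starts only when the server is free and $k$ jobs have reached the site. The
working time by time $t$,
\[
T^\tau_i(t)=\sum_k\big((t-\tau_i(k))^+\wedge Z_i(k)\big),
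\]
is a nonincreasing function of $\tau$.

\begin{lemma}\label{lem-comp}
i. Consider a sequence of stacks, data and corresponding schedules that converges
coordinatewise, each list of release times having eventually constant length. Then
$\Gamma\tau$ and $T^\tau_i(t)$ converge to their values at the limit.

\noi ii. For almost every realization of standard stacks, the following holds for all
data $(e,v)$. There is a unique non-idling schedule $\tau$. If $\tau'$ is a schedule
for data $(e',v')$ with $e'\le e$ and $v'\ge v$, then $\tau\le\tau'$.
\end{lemma}

\proof
i. The quantity $\inf\{t:A_i(t)\ge k\}$ is the $k$-th smallest arrival time at $i$.
Fix $t$. By \eqref{locfin}, far enough along the sequence only a fixed finite set of
pairs $(j,k')$ can produce an arrival at $i$ by time $t$. Order statistics of finitely
many numbers are continuous, and the claim for $\Gamma$ follows. Likewise, only a fixed
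finite number of terms contribute to $T^\tau_i(t)$.

ii. The map $\Gamma$ is monotone. Its iterates starting from $\tau\equiv\infty$
therefore form a decreasing sequence of schedules, whose limit is non-idling by (i).
This limit is a measurable, shift-equivariant function of the data and stacks.
Uniqueness follows from the comparison statement, which we now prove for an arbitrary
non-idling $\tau$.

Call $i$ {\it early} if $\tau'_i(k)<\tau_i(k)$ for some $k$. Let $k_i$ be the least
such $k$, and let $s_i=\tau'_i(k_i)<\infty$. By minimality, and because $v\le v'$, we
have $\tau_i(k_i-1)+Z_i(k_i-1)\le s_i$. As $\tau$ is non-idling and
$\tau_i(k_i)>s_i$, it follows that $A_i(s_i)<k_i\le A'_i(s_i)$. Since $e'\le e$, there
is a pair $(j,k)$ with $j+\theta_j(k)=i$ and
\[
\tau'_j(k)+Z_j(k)\le s_i<\tau_j(k)+Z_j(k).
\]
Hence $j$ is early, $k_j\le k$, and $s_j+Z_j(k_j)\le s_i$.

Suppose that $i_0$ is early, and take an integer $t\ge s_{i_0}$. Iteration yields an
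infinite path $i_0,i_1,\dots$ of early sites, with steps in the support of $p$, such
that $\sum_{m\ge1}Z_{i_m}(k_{i_m})\le t$. The path is self-avoiding, because $s_{i_m}$
strictly decreases. By \eqref{locfin}, $k_{i_m}\le S_{i_m}(t)+1$. Hence the IID
positive variables $\mu_i=\min\{Z_i(k):k\le S_i(t)+1\}$ tend to zero along the path.
Choose $\eps>0$ with $\PP(\mu_0\le\eps)\,|{\rm supp}\,p|<1$. Counting paths shows that
a.s.\ there is no infinite self-avoiding path on which $\mu_i\le\eps$. Thus no site is
early, outside a null set that depends only on the stacks.
\qed

\subsection{Throughput on the infinite lattice}

Let $(\eta,v)$ be a stationary random field with $\E[\eta_0+v_0]<\infty$. Let $\tau$ be
the non-idling schedule for these data and independent standard stacks. Define
\[
H_t(\eta,v)=\E T^\tau_0(t),\qquad
H(\eta,v)=\limsup_{t\to\infty}t^{-1}H_t(\eta,v),\qquad H(\eta)=H(\eta,0).
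\]
These numbers depend only on the law of $(\eta,v)$. The fields in the next lemma are
assumed jointly stationary and integrable.

\begin{lemma}\label{lem-H}
i. $H(\eta)\le H(\eta')+\E(\eta_0-\eta'_0)^+$.

\noi ii. $H(\eta,v)=H(\eta)$.

\noi iii. Let $0\le m_i\le\eta_i$ be integers. Let $\eta'$ be obtained from $\eta$ by
having $m_i$ of the jobs at each site $i$ make one independent $p$-step each. Then
$H(\eta')\le H(\eta)$.
\end{lemma}

\proof
{\it Step 1.} We show that
\begin{equation}\label{color}
H_t(\eta,0)\le H_t(\eta',v)+t\,\E(\eta_0-\eta'_0)^+
+t\,\E[\eta_0+c(1+v_0);\,v_0>0].
\end{equation}
Condition on $(\eta,\eta',v)$, and let $\Lambda$ be a finite box. Consider the network
started from $\eta$ in which the servers in $\Lambda$ are available at time $0$ and the
others never work. Denote its working times by $T^\Lambda_i$.

Color the jobs in $\Lambda$ as follows. At a site with $v_i=0$, $\eta_i\wedge\eta'_i$
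jobs are initially blue and the rest are red. At a site with $v_i>0$, all are initially
red. A blue job turns red for good if it arrives at a site $i\in\Lambda$ before time
$v_i$. Run the network in order of arrival, using two independent sets of standard
stacks, one for each color: a service takes the next entry from the stack of the job's
color. Every service receives an entry that is independent of the past. Hence, if the
colors are ignored, the network has its original law.

A blue job is present at $i$ only from time $v_i$ on. It is either one of at most
$\eta'_i$ initial jobs, or was brought there by a blue service. Therefore the start
times of the blue services form a schedule for the data $(\eta',v)$ and the blue
stacks. By Lemma \ref{lem-comp}, the expected total time spent on blue jobs by time $t$
is at most $|\Lambda|H_t(\eta',v)$.

The total time spent on red jobs is at most $t$ times the number of jobs that are ever
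red. At most $(\eta_i-\eta'_i)^++\eta_i1_{\{v_i>0\}}$ jobs are initially red at $i$.
In the uncolored network, server $j$ completes at most $S_j(s)$ services by time $s$.
So the expected number of arrivals at $i$ before time $s$ is at most
$\E S_0(s)\le c(1+s)1_{\{s>0\}}$. Taking $s=v_i$ and removing the conditioning, we find
that $|\Lambda|^{-1}\sum_{i\in\Lambda}\E T^\Lambda_i(t)$ is bounded by the right side
of \eqref{color}.

By Lemma \ref{lem-comp}, $T^\Lambda_0(t)$ increases with $\Lambda$, and its expectation
tends to $H_t(\eta,0)$ as $\Lambda\uparrow\Z^d$. For a fixed box $\Lambda'$,
stationarity gives $\E T^\Lambda_i(t)\ge\E T^{\Lambda'}_0(t)$ whenever
$i+\Lambda'\subset\Lambda$. Letting $\Lambda\uparrow\Z^d$ and then
$\Lambda'\uparrow\Z^d$ proves \eqref{color}.

{\it Step 2.} Taking $v=0$ in \eqref{color} gives (i). For (ii), comparison gives
$H(\eta,v)\le H(\eta)$. For $b>0$, comparison, a shift of time by $b$, and
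\eqref{color} give
\begin{align*}
H_{t+b}(\eta,v)&\ge H_{t+b}(\eta,v\vee b)=H_t(\eta,(v-b)^+)\\
&\ge H_t(\eta,0)-t\,\E[\eta_0+c(1+v_0);\,v_0>b].
\end{align*}
Divide by $t$, and let $t\to\infty$ and then $b\to\infty$.

{\it Step 3.} For (iii), take standard stacks independent of $(\eta,m)$, and realize
$\eta'$ using the displacements $\theta_i(k)$, $k\le m_i$. Let $v_i$ be the sum of
$\sum_{k\le m_j}Z_j(k)$ over $j=i$ and all $j$ with $p(i-j)>0$. Then $\E v_0<\infty$.
The remaining entries form standard stacks independent of $(\eta',v)$. Let $\tau'$ be
the non-idling schedule for these stacks and the data $(\eta',v)$.

Now let server $i$ perform its first $m_i$ services consecutively from time $0$, and
start its service number $m_i+k$ at $\tau'_i(k)$. By time $v_i$, the initial services
at $i$ and at all its neighbors are over. So $A_i(t)=m_i+A'_i(t)$ for $t\ge v_i$, and
we have defined a schedule for $(\eta,0)$. By Lemma \ref{lem-comp},
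$H_t(\eta,0)\ge H_t(\eta',v)$, and (ii) completes the proof.
\qed

\medskip
We {\it define}
\[
\Phi(\rho)=H(\pi^\rho),\qquad
\text{where $\pi^\rho$ is an IID Poisson field of mean $\rho$.}
\]
Then $\Phi(0)=0$ and $\Phi\le1$. Coupling Poisson fields monotonically and using
Lemma \ref{lem-H}.i in both directions shows that $\Phi$ is nondecreasing and
$1$-Lipschitz. Set $\Phi=0$ on $(-\infty,0)$, and let $\kappa(\rho)=\rho(1-\Phi(\rho))$.

Two standard facts will be used. First, an ergodic field and an independent IID field
are jointly ergodic. Second, let $q_k$ be the $k$-fold convolution of
$(\delta_0+p)/2$. Then $\max_jq_k(j)\to0$, and for a stationary integrable field $f$,
\begin{equation}\label{erg}
\sum_jq_k(j)f_j\to\lim_{\Lambda\uparrow\Z^d}\frac1{|\Lambda|}\sum_{j\in\Lambda}f_j
\quad\text{in }\Ll^1(\PP)\text{ as }k\to\infty,
\end{equation}
where $\Lambda$ runs over centered cubes. For square integrable $f$ this follows from
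the spectral theorem, because the Fourier transform of $q_1$ lies in $[0,1)$ away from
the origin. The general case follows by truncation.

\begin{lemma}\label{lem-erg}
If $(\eta,v)$ is ergodic and integrable, then $H(\eta,v)=\Phi(\E\eta_0)$.
\end{lemma}

\proof
It suffices to show that $H(\eta)\ge H(\zeta)$ whenever $(\eta,\zeta)$ is jointly
ergodic and $\E\eta_0=\E\zeta_0<\infty$. Indeed, this can be applied in both orders to
$\eta$ and an independent Poisson field, and Lemma \ref{lem-H}.ii removes $v$.

Given a configuration $\eta'$, let $\alpha=(\eta'-\zeta)^+$ and
$\beta=(\zeta-\eta')^+$. In a {\it round of length $k$}, the $\alpha_i$ surplus jobs at
each site $i$ make $k$ independent steps each, with law $q_1$, while the other jobs
stay in place. Consider all $\eta'$ obtained from $\eta$ by finitely many rounds of
deterministic lengths. For each of them, $(\eta',\zeta)$ is ergodic and
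$\E\eta'_0=\E\zeta_0$. In particular $\E\alpha_0=\E\beta_0=:\gamma(\eta')$. A round
consists of $k$ moves of the kind described in Lemma \ref{lem-H}.iii. Therefore
\[
H(\eta)\ge H(\eta')\ge H(\zeta)-\gamma(\eta').
\]
It remains to prove that $\gamma_*:=\inf\gamma(\eta')$ is zero.

Let $\eta''$ result from $\eta'$ by one round of length $k$. Given $(\eta',\zeta)$, the
probability that no surplus job ends at the origin is at most
$\exp(-\sum_jq_k(j)\alpha_j)$. By \eqref{erg}, this tends to $e^{-\gamma(\eta')}$ in
probability. The deficit at the origin cannot increase in a round. It decreases by at
least one if $\beta_0>0$ and a surplus job ends there. Hence
\[
\gamma_*\le\limsup_{k\to\infty}\gamma(\eta'')
\le\gamma(\eta')-(1-e^{-\gamma_*})\PP(\beta_0>0).
\]
Suppose that $\gamma_*>0$. Since $\gamma_*\le\E[\zeta_0;\beta_0>0]$ and $\zeta_0$ is
integrable, $\PP(\beta_0>0)$ is bounded away from zero, uniformly in $\eta'$. Choosing
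$\gamma(\eta')$ close to $\gamma_*$ gives a contradiction.
\qed

\section{Proof}\label{sec4}

In \S\ref{sec41} the distance between the network and the lattice equation is expressed
through a local quantity. Its limit is analyzed in \S\ref{sec42}. The passage from
\eqref{ode} to \eqref{pde} is made in \S\ref{sec43}, and the results are assembled in
\S\ref{sec44}.

\subsection{An equation for the distance}\label{sec41}

Since $\Phi$ is Lipschitz, \eqref{ode} has a unique global solution, and $\sum_iU_i$ is
conserved. For convex $\Psi\in C^1(\R)$,
\[
\frac d{dt}\sum_i\Psi(U_i)=-\frac12\sum_{i,j}p(j)
\big(\Psi'(U_{i+j})-\Psi'(U_i)\big)\big(\Phi(U_{i+j})-\Phi(U_i)\big)\le0.
\]
By approximation, for every $b$,
\begin{equation}\label{maxp}
\sum_i(U_i(t)-b)^+\text{ and }\sum_i(b-U_i(t))^+\text{ are nonincreasing in }t.
\end{equation}
In particular, $U$ stays nonnegative. The choice $\Psi(r)=\int_0^r\Phi\in[0,r]$ gives
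\begin{equation}\label{energy}
\int_0^\infty\sum_{i,j}p(j)\big(\Phi(U_{i+j})-\Phi(U_i)\big)^2dt\le2\sum_iU_i(0).
\end{equation}

Throughout \S\S\ref{sec41}--\ref{sec42}, we are given $t_n\to\infty$ and solutions
$U^n$ of \eqref{ode} such that
\begin{equation}\label{adm}
\begin{gathered}
\sum_iU^n_i(0)=\sum_iX^n_i(0)=O(n^d),\\
\|X^n(0)-U^n(0)\|_{-1}^2+\sum_iV^n_i(0)^2=o(n^dt_n).
\end{gathered}
\end{equation}
Let $(i^*,t^*)$ be uniform on $\T_n\times[0,t_n]$ and independent of the primitives.
A bar denotes the view from this point, extended periodically to $\Z^d$. For example,
$\bar X^n_i(t)=X^n_{i^*+i}(t^*+t)$. For the cumulative processes $T,K,D,M^\ser,C,N$, a
bar denotes the increment from time $t^*$. For barred variables, and for their limits
below, an omitted time argument means $t=0$.

Using $X_iB_i=X_i$, the value of \eqref{J0} at $(i^*,t^*)$ can be written as
\begin{equation}\label{J}
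\begin{split}
J^n={}&\bar X^n_0(1-\Phi(\bar U^n_0))+\bar U^n_0(1-\bar B^n_0)-\kappa(\bar U^n_0)\\
&-(L\bar R^n)_0(\bar B^n_0-\Phi(\bar U^n_0))-a\bar B^n_0.
\end{split}
\end{equation}
The first two terms are nonnegative. This will make uniform integrability of the queue
lengths unnecessary.

\begin{lemma}\label{lem-dist}
One has $\E\|W^n(t_n)-X^n(t_n)\|_{-1}^2=o(n^dt_n)$ and
\[
(n^dt_n)^{-1}\E\|W^n(t_n)-U^n(t_n)\|_{-1}^2=-2\E J^n+o(1).
\]
In particular, $\limsup_n\E J^n\le0$.
\end{lemma}

\proof
We have $\|LR\|_{-1}^2=\lan R,-LR\ran\le2\sum_iR_i^2$. With \eqref{res1} and
\eqref{adm}, this proves the first claim, and shows that $Y=W-U$ satisfies
$\|Y(0)\|_{-1}^2=o(n^dt_n)$.

Let $g$ be the zero-sum solution of $-Lg=\delta_0-n^{-d}$. Since $Y$ has zero sum,
$\|Y\|_{-1}^2=\sum_{i,j}g(i-j)Y_iY_j$. By Lemma \ref{lem-mart}.ii, \eqref{W} and
\eqref{ode},
\[
\E\|Y(t)\|_{-1}^2=\|Y(0)\|_{-1}^2-2\E\int_0^t\lan Y,B-\Phi(U)\ran ds
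+\sum_{i,j}g(i-j)\E C_{ij}(t).
\]
In the last sum, the coefficients of $\E D_l(t)$ and of $\sigma^2\E K_l(t)$ are,
respectively,
\[
g*(\delta_0-p)*(\delta_0+p)(0)=1-2n^{-d},\qquad g*(\delta_0-p)*(\delta_0-p)(0)=1.
\]
By \eqref{res1}, at $t=t_n$ this sum equals $2a\sum_l\E T_l(t_n)+o(n^dt_n)$.
\qed

\subsection{The network under a local limit}\label{sec42}

Let $\bar Z^n_i(k)$, $\bar\theta^n_i(k)$ and $\bar\tau^n_i(k)$, $k\ge1$, be the
duration, displacement and start time (measured from $t^*$) of the $k$-th service begun
at $i^*+i$ after $t^*$. Let $\bar\theta^n_i(0)$ be the displacement of the job in
service there at $t^*$, or an independent sample from $p$ if there is none.

The means $\E\bar X^n_0=\E\bar U^n_0$ are bounded, and $\bar V^n_0$ is uniformly
integrable by \eqref{res2}. Hence
$(\bar X^n,\bar V^n,\bar U^n,\bar Z^n,\bar\theta^n,\bar\tau^n)$ is tight in the product
topology. Fix a subsequence along which it converges in law. We call the limit
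$(X,V,U,Z,\theta,\tau)$ a {\it local limit}, and in this subsection symbols without
$n$ refer to it. By Skorohod's representation theorem, the convergence may be taken to
be almost sure. Let $B_i=1_{\{X_i>0\}}$.

The limit is spatially stationary, and $X_0$, $V_0$, $U_0$ are integrable. By
Lemma \ref{lem-mart}.i, the entries of $(Z,\theta)$ are independent of each other and
of $(X,V,U)$, with laws $F$ and $p$. Lemma \ref{lem-res} gives
\begin{equation}\label{Vlim}
\E V_0=a\E B_0,\qquad \E[V_0;V_0>b]\le\tfrac12\E[Z^2;Z>b],
\end{equation}
and also $\PP(X_0>0,V_0<\delta)\le\delta$. Thus a.s.\ $V_i>0$ if and only if $X_i>0$.

Define
\[
e_i(t)=X_i-B_i+\sum_jB_j1_{\{V_j\le t,\ j+\theta_j(0)=i\}}.
\]
Each $\bar\tau^n$ is non-idling for the analogous data. By Lemma \ref{lem-comp},
$\tau$ is the unique non-idling schedule for $(e,V)$. Define the trajectories of the
limit by
\begin{gather*}
K_i(t)=\#\{k:\tau_i(k)\le t\},\qquad
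D_i(t)=B_i1_{\{V_i\le t\}}+\#\{k:\tau_i(k)+Z_i(k)\le t\},\\
X_i(t)=B_i+A_i(t)-D_i(t),\qquad T_i(t)=V_i\wedge t+T^\tau_i(t),
\end{gather*}
with $V_i(t)$ given by \eqref{basic}, and $B_i(t)$, $R_i(t)$, $W_i(t)$ as before. The
same formulas hold for the barred processes. These therefore converge at every $t$ at
which no service begins or ends in the limit, and $\bar T^n_i(t)\to T_i(t)$ for all
$t$. In particular, $T_i(t)=\int_0^tB_i(s)ds$. Call $t$ {\it regular} if a.s.\ no
service begins or ends at $t$. All but countably many times are regular. So is $t=0$,
because $V_i>0$ whenever $X_i>0$.

\begin{lemma}\label{lem-stat}
A.s., $\Phi(U_i)$ does not depend on $i$. The process $(X(t),V(t),U)_{t\ge0}$ is
stationary in time.
\end{lemma}

\proof
By \eqref{energy}, $\E(\Phi(\bar U^n_j)-\Phi(\bar U^n_0))^2\le c/t_n$ for $j$ in the
support of $p$. This gives the first claim. By \eqref{ode} and \eqref{energy}, also
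$\E|\bar U^n_i(h)-\bar U^n_i|\le ch\,t_n^{-1/2}$ for $h>0$. The laws of $t^*$ and
$t^*+h$ are within $h/t_n$ in total variation. Hence
$((X(s_m),V(s_m))_{m\le k},U)$ and $((X(s_m+h),V(s_m+h))_{m\le k},U)$ have the same law
whenever all the times involved are regular. Right-continuity removes this restriction.
\qed

\medskip
Let $\varrho=\lim_{\Lambda\uparrow\Z^d}|\Lambda|^{-1}\sum_{i\in\Lambda}X_i$ be the
density of the local limit, so that $\E\varrho=\E X_0$.

\begin{lemma}\label{lem-state}
A.s., $T_0(t)/t\to\Phi(\varrho)$. Moreover,
\begin{gather}
\E[YB_0]=\E[Y\Phi(\varrho)]\qquad\text{for }Y\in\{1,U_0,\varrho\},\label{id1}\\
\E[X_0\Phi(U_0)]=\E[\varrho\,\Phi(U_0)],\qquad \E[(LR)_0\Phi(U_0)]=0.\label{id2}
\end{gather}
\end{lemma}

\proof
{\it Step 1.} By Birkhoff's theorem, $w_i=\lim_tT_i(t)/t$ exists a.s. We have
\[
\sum_{k<K_i(t)}Z_i(k)\le T_i(t)\le V_i+\sum_{k\le K_i(t)}Z_i(k),
\]
so the strong law of large numbers shows that $K_i(t)/t$ and $D_i(t)/t$ tend to $w_i$.
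The strong law for the displacements then gives $X_i(t)/t\to(Lw)_i$. As $X_i(t)$ is
stationary in time, $Lw=0$. By spatial stationarity,
\[
\sum_jp(j)\E(w_j-w_0)^2=-2\E[w_0(Lw)_0]=0.
\]
Thus $w_i=w$ does not depend on $i$.

{\it Step 2.} Let $\eta_i=e_i(\infty)$, and let $v_i$ be the sum of $V_j$ over $j=i$
and all $j$ with $p(i-j)>0$. Let $\tau^-$ and $\tau^+$ be the non-idling schedules for
$(\eta,0)$ and $(\eta,v)$, with the same stacks as $\tau$. Since $e_i(t)=\eta_i$ for
$t\ge v_i$, the array $\tau^+$ is a schedule for $(e,V)$. Lemma \ref{lem-comp} gives
$\tau^-\le\tau\le\tau^+$.

Decompose the law of $(X,V)$ into spatially ergodic components, and condition on a
component. For almost every component, the field $(X,V,Z,\theta)$ is then ergodic. The
shift-invariant variables $w$ and $\varrho$ are therefore constant. The field
$(\eta,v)$ is ergodic and integrable, satisfies $\E\eta_0=\varrho$, and is independent
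of the stacks, which do not include $\theta_i(0)$. By bounded convergence,
$w=\lim_t\E T^\tau_0(t)/t$. Hence $H(\eta,v)\le w\le H(\eta,0)$. Both bounds equal
$\Phi(\varrho)$ by Lemma \ref{lem-erg}.

{\it Step 3.} The number of jobs in a cube changes only through departures from sites
near its boundary, and $\E D_i(t)\le1+\E S_i(t)$. Hence $X(t)$ has a.s.\ the same
density $\varrho$ as $X$. By Lemma \ref{lem-stat}, $\E[YB_0]=\E[YB_0(t)]$ for each of
the three choices of $Y$. Averaging over $t$ and using dominated convergence gives
\eqref{id1}. Finally, $\Phi(U_0)$ is invariant under spatial shifts. So
$\E[X_i\Phi(U_0)]$ and $\E[R_i\Phi(U_0)]$ do not depend on $i$, and \eqref{id2}
follows.
\qed

\begin{lemma}\label{lem-second}
One has
\[
\E\kappa(\varrho)=\E[(LR)_0B_0]+a\E B_0=\sum_jp(j)\E[R_jB_0].
\]
\end{lemma}

\proof
{\it Step 1.} Fix $j\in\Z^d$ and a regular time $h>0$. Define $C_{0j}$ and $N_{0j}$ for
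the limit by the same formulas as before. For continuous, compactly supported $\chi$,
Lemma \ref{lem-mart} gives $\E[\chi(\bar W^n_0,\bar W^n_j)\bar N^n_{0j}(h)]=0$. Apply
\eqref{dom} from time $t^*$. For large $n$, the law of the square integrable variable
$\Xi$ appearing there does not depend on $n$. So the variables under the expectation
are uniformly integrable, and the identity passes to the limit.

In the limit, $W_0$ and $W_j$ are integrable and independent of $\Xi$. By \eqref{dom},
$N_{0j}(h)$ and $W_0(h)W_j(h)-W_0W_j$ are integrable. Letting $\chi\uparrow1$ gives
$\E N_{0j}(h)=0$. An integrable difference of two identically distributed random
variables has mean zero, as one sees by truncating both at $\pm b$ and using dominated
convergence. With Lemma \ref{lem-stat}, we conclude that
\begin{equation}\label{bar}
h\,\E[W_0(LB)_j+W_j(LB)_0]+\E C_{0j}(h)=0.
\end{equation}

{\it Step 2.} The same domination gives $\E M^\ser_0(h)=0$. By \eqref{DM},
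\eqref{basic} and stationarity, $\E D_0(h)=\E K_0(h)=h\E B_0$. Therefore
\[
\E C_{0j}(h)=h\,\E B_0\cdot\big(\delta_0-p*p+\sigma^2(\delta_0-p)*(\delta_0-p)\big)(j)
=-h\,\E B_0\cdot(Lz)_j,
\]
where $z=2a\delta_0+(1-\sigma^2)p$. By spatial stationarity and the symmetry of $p$,
\eqref{bar} states that the function
\[
f_j=\E[(W_j+W_{-j})B_0]-z_j\E B_0
\]
satisfies $Lf=0$. Hence $f_0=\sum_jq_k(j)f_j$ for every $k$. The spatial average of
$W=X-LR$ is $\varrho$, and $z$ has finite support. Letting $k\to\infty$ and using
\eqref{erg} and \eqref{id1}, we obtain
\[
\E[W_0B_0]-a\E B_0=\E[\varrho B_0]=\E[\varrho\,\Phi(\varrho)].
\]
Since $\E[X_0B_0]=\E X_0=\E\varrho$, this is the first asserted equality. The second
follows from $R_0B_0=V_0$ and \eqref{Vlim}.
\qed

\subsection{PDE satisfied by the limit}\label{sec43}

\begin{lemma}\label{lem-pde}
Let $U^n$ solve \eqref{ode}, and let $\tilde u^n(x,t)=U^n_{\lfloor nx\rfloor}(n^2t)$.
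Assume that $\tilde u^n(\cdot,0)\to u_0$ weakly in $\Ll^1(\T)$. Then \eqref{pde} has a
unique weak solution $u$, and
$\lan\tilde u^n(\cdot,t),\phi\ran\to\lan u(\cdot,t),\phi\ran$ locally uniformly in $t$,
for every $\phi\in C^\infty(\T)$.
\end{lemma}

\proof
Since $(r-r')(\Phi(r)-\Phi(r'))\ge(\Phi(r)-\Phi(r'))^2$, Lemma \ref{lem-dual} shows
that two weak solutions satisfy $\Phi(u^1)=\Phi(u^2)$ a.e. The equation then gives
$u^1=u^2$. It remains to show that every subsequence has a further subsequence
converging to a weak solution.

By \eqref{maxp}, the functions $\tilde u^n(\cdot,t)$ are uniformly integrable in $n$
and $t$. By \eqref{ode}, the functions $t\mapsto\lan\tilde u^n(\cdot,t),\phi\ran$ are
Lipschitz, uniformly in $n$. The Arzel\`a--Ascoli and Dunford--Pettis theorems give a
subsequence along which $\tilde u^n(\cdot,t)\to u(\cdot,t)$ weakly in $\Ll^1$ for every
$t$, and locally uniformly in $t$ against smooth functions. We may also assume that
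$f^n=\Phi(\tilde u^n)$ converges weakly-$*$ in $\Ll^\infty$ to some $f$. Then
$u_t=\calA f$ holds weakly, and we must show that $f=\Phi(u)$.

Since the support of $p$ generates $\Z^d$, \eqref{energy} implies
\[
\|f^n(\cdot+y,\cdot)-f^n\|_{\Ll^2(\T\times\R_+)}\le c(|y|+n^{-1}).
\]
Let $\chi\ge0$ be smooth and compactly supported in $\T\times\R_+$, and let
$g^n=\chi f^n$. Then $\limsup_n\|g^n-g^n_\eps\|_{\Ll^2}\le c\eps$. Because $g^n$ is
bounded and $\tilde u^n$ is uniformly integrable,
\[
\lim_{\eps\to0}\limsup_n\Big|\iint\tilde u^n(g^n-g^n_\eps)\Big|=0.
\]
For fixed $\eps$, $\tilde u^n_\eps\to u_\eps$ boundedly and pointwise, so
$\iint\tilde u^ng^n_\eps=\iint\tilde u^n_\eps g^n\to\iint u_\eps\chi f$. It follows
that $\iint\chi\tilde u^nf^n\to\iint\chi uf$. We can therefore pass to the limit in
$\iint\chi(\tilde u^n-r)(f^n-\Phi(r))\ge0$. Thus, a.e., $(u-r)(f-\Phi(r))\ge0$ for all
rational $r$. Letting $r$ approach $u(x,t)$ from either side gives $f=\Phi(u)$.
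\qed

\subsection{Proof of main results}\label{sec44}

\

\noi{\bf Proof of Theorem \ref{th-pde}.}
Apply Lemma \ref{lem-pde}, taking for $U^n(0)$ the cell averages of $u_0$. The bounds
on $u$ follow from \eqref{maxp}.
\qed

\medskip
\noi{\bf Proof of Theorem \ref{th-phi}.}
Let $\rho_n=n^{-d}\sum_iX^n_i(0)$, and take the constant solution $U^n\equiv\rho_n$.
Choose $t_n\ge n$ so large that \eqref{adm} holds, and so that the absolute value in
the statement, evaluated at $t_n$, is within $1/n$ of its upper limit in $t$. By
\eqref{res1}, the convergence follows if $\E B_0=\Phi(\rho)$ for every local limit.

Let $w=\Phi(\varrho)$, so that $\E B_0=\E w$. If $\E w=1$, then $\kappa(\varrho)=0$ and
$B_i=1$ a.s. Lemma \ref{lem-second} and \eqref{Vlim} would then give $0=\E V_0=a$,
which is false. Hence $\E w<1$.

Next, $\E\bar X^n_0=\rho_n$ and $\E(L\bar R^n)_0=0$. By \eqref{J}, the uniform
integrability of $\bar R^n$, and Lemma \ref{lem-second},
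\[
\lim_n\E J^n=\rho(1-\E w)-\E[\varrho(1-w)]
=(\rho-\E\varrho)(1-\E w)+{\rm Cov}(\varrho,w).
\]
This is nonpositive by Lemma \ref{lem-dist}. Fatou's lemma gives $\E\varrho\le\rho$.
With $\varrho'$ an independent copy of $\varrho$,
\[
2\,{\rm Cov}(\varrho,w)=\E[(\varrho-\varrho')(\Phi(\varrho)-\Phi(\varrho'))]
\ge\E(\Phi(\varrho)-\Phi(\varrho'))^2.
\]
Therefore $\E\varrho=\rho$ and $w$ is a.s.\ constant. The level set $\{\Phi=w\}$ is an
interval containing $\varrho$ a.s., so it contains $\rho$. Thus
$\E B_0=w=\Phi(\rho)$, and also $\Phi(\rho)<1$.

For every $\rho\ge0$ there is such a local limit, and it satisfies
$\E\kappa(\varrho)=\kappa(\rho)$. Lemma \ref{lem-second} and \eqref{Vlim} give
\[
\kappa(\rho)-a\Phi(\rho)=\sum_jp(j)\,\E\big[(1-B_j)B_0-V_j(1-B_0)\big].
\]
The right side is at most $\Phi(\rho)$. This yields $\Phi(\rho)\ge\rho/(\rho+1+a)$, and
so $\Phi(\rho)\to1$ as $\rho\to\infty$. By \eqref{Vlim}, the right side is also bounded
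in absolute value by $(1+b)(1-\Phi(\rho))+\frac12\E[Z^2;Z>b]$. Letting
$\rho\to\infty$ and then $b\to\infty$ shows that $\kappa(\rho)\to a$. Finally,
$\Phi(\rho)\le\rho$ by the Lipschitz property.
\qed

\medskip
\noi{\bf Proof of Theorem \ref{th-lattice}.}
Condition \eqref{adm} holds. It suffices to prove the claims along an arbitrary
subsequence having a local limit. In \eqref{J}, apply Fatou's lemma to the first two
terms. The expectations of the other terms converge, because $\kappa$ is continuous and
bounded by Theorem \ref{th-phi}, and $\bar R^n$ is uniformly integrable. Using
\eqref{id1}, \eqref{id2} and Lemma \ref{lem-second}, we obtain
\begin{align*}
\liminf_n\E J^n
&\ge\E\big[\varrho(1-\Phi(U_0))+U_0(1-\Phi(\varrho))-\kappa(U_0)-\kappa(\varrho)\big]\\
&=\E\big[(\varrho-U_0)(\Phi(\varrho)-\Phi(U_0))\big]\ge0.
\end{align*}
By Lemma \ref{lem-dist}, it follows that $\E J^n\to0$ and that \eqref{lat1} holds.
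It also follows that $\Phi(\varrho)=\Phi(U_0)$ a.s.

For $h>0$, $T^n_i(t_n)$ differs by at most $h$ from
$\int_0^{t_n}h^{-1}(T^n_i(s+h)-T^n_i(s))ds$. Hence the left side of \eqref{lat2},
divided by $n^dt_n$, is at most
\[
\E|h^{-1}\bar T^n_0(h)-\Phi(\bar U^n_0)|+\frac h{t_n}
\ \longrightarrow\ \E|h^{-1}T_0(h)-\Phi(\varrho)|.
\]
The limit tends to zero as $h\to\infty$, by Lemma \ref{lem-state}.
\qed

\medskip
\noi{\bf Proof of Theorem \ref{th-hydro}.}
Let $U^n(0)=X^n(0)$. By Lemma \ref{lem-pde}, it suffices to show that
\[
G^n(t)=n^{-d}\lan X^n(n^2t)-U^n(n^2t),\phi^n\ran
\]
tends to zero in probability, uniformly on $[0,t_0]$. Since
$\lan\phi^n,-L\phi^n\ran\le cn^{d-2}$, the Cauchy--Schwarz inequality gives
\[
G^n(t)^2\le cn^{-d-2}\|X^n(n^2t)-U^n(n^2t)\|_{-1}^2.
\]
By \eqref{lat1} with $t_n=n^2t$, $G^n(t)\to0$ in probability for each fixed $t$.

By \eqref{W}, \eqref{ode} and $|L\phi^n|\le cn^{-2}$, the process $G^n$ is the sum of
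a $c$-Lipschitz process and the two terms
\[
n^{-d}\lan R^n(n^2t)-R^n(0),L\phi^n\ran,\qquad n^{-d}\lan M^n(n^2t),\phi^n\ran.
\]
The supremum over $[0,t_0]$ of the first, in absolute value, is at most
\[
cn^{-d-2}\sum_i\Big(1+\sup_{s\le n^2t_0}V^n_i(s)^2\Big),
\]
whose mean tends to zero by \eqref{res1}. The second is a martingale. Its second moment
at $t_0$ is
\[
n^{-2d}\sum_{i,j}\phi^n_i\phi^n_j\,\E C^n_{ij}(n^2t_0)
\le cn^{-2d-2}\sum_l\E[(D^n_l+K^n_l)(n^2t_0)]\le cn^{-d},
\]
so it vanishes uniformly by Doob's inequality. Convergence on a finite grid of times,
of arbitrarily small mesh, now implies uniform convergence.
\qed

\medskip
\noi{\bf Proof of Proposition \ref{prop-inv}.}
By Theorem \ref{th-pde}, $r^\lambda$ takes values in $[c_1,c_2]$. As $\calA$
annihilates constants, $r^\lambda_t=\calA f^\lambda$ holds weakly with
\[
f^\lambda=-\lambda(1-\Phi(\lambda r^\lambda))=-\kappa(\lambda r^\lambda)/r^\lambda.
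\]
By \eqref{phi-prop}, $|f^\lambda+a/r^\lambda|\le\eps_\lambda$ for constants
$\eps_\lambda\to0$. Lemma \ref{lem-dual} gives
\[
\frac a{c_2^2}\int_0^{t_0}\!\!\int_\T(r^\lambda-r^\mu)^2dx\,dt
\le(\eps_\lambda+\eps_\mu)\,c_2t_0.
\]
Thus $r^\lambda$ is Cauchy in $\Ll^2(\T\times[0,t_0])$. After modification on a null
set of times, its limit is a weak solution of $r_t=-a\calA(1/r)$ with initial condition
$u_0$. Uniqueness follows from Lemma \ref{lem-dual}, since $r\mapsto-a/r$ is strictly
increasing.
\qed

\end{document}
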